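\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dB}{\mathbb B}
\newcommand{\dD}{\mathbb D}
\newcommand{\dG}{\mathbb G}
\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
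\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Abeloid varieties over analytic adic spaces]{Abeloid varieties over analytic adic spaces: Raynaud uniformization, N\'eron models and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Raynaud uniformization for families of abeloid varieties. The base can be any strongly sheafy analytic adic space, for example a rigid or a perfectoid space, and neither a polarization nor a formal model is assumed. This extends the theorem of L\"utkebohmert over $\Spa(K,K^\circ)$ and that of Kaib and Werner over $\Spa(K,K^+)$. The uniformization exists \'etale locally, and locally in the analytic topology once the $n$-torsion is constant for some $n\geq3$ which is invertible in $\cO^+$. In the latter case it exists globally if and only if the toric rank is locally constant. We also show that marked N\'eron models exist in families, and that every family of abeloid varieties has a dual family.
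\end{abstract}

\maketitle

\centerline{MSC(2020) 14K15, 14G22}

\section{Introduction}

This paper is about abeloid varieties $A\to S$, that is, smooth proper group spaces with connected fibers, over a strongly sheafy analytic adic space $S$. This class of bases contains all locally strongly Noetherian analytic spaces, in particular all rigid spaces, reduced or not. It also contains all perfectoid and sousperfectoid spaces. We show that the structure theory of abeloid varieties over a field holds over every such base.

A \emph{uniformization cross} of $A$ is a pair of exact sequences of commutative group spaces
\[
0\to M\to E\to A\to0,\qquad 0\to T\to E\to B\to0,
\]
where $M\cong\underline{\dZ}^r$, $T\cong\dG_{m,S}^r$, and $B$ is an abeloid variety over $S$. Let $s\in S$ have completed residue field $(K,K^+)$. We call the cross \emph{Raynaud at $s$} if $B_s$ has generically good reduction, i.e., if its restriction to $\Spa(K,K^\circ)$ is the generic fiber of a formal abelian scheme.

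For $S=\Spa(K,K^\circ)$, a Raynaud cross exists after a finite separable extension of $K$. For abelian varieties this goes back to Raynaud \cite{Ray} and Bosch--L\"utkebohmert \cite{BL}, and for abeloid varieties it is a theorem of L\"utkebohmert \cite{Lut}. Kaib and Werner \cite[Thm.~1]{KW} extended it to $S=\Spa(K,K^+)$, and thus to each single fiber of a family. Our main result uniformizes the family itself. It is proved in Corollaries \ref{c:local} and \ref{c:good}.

\begin{introtheorem}\label{t:1}
Let $A\to S$ be an abeloid variety and let $s\in S$.
\begin{enumerate}
\item After replacing $(S,s)$ by an \'etale neighborhood, $A$ has a uniformization cross which is Raynaud at $s$. In particular $A\cong E/M$. The germ of this cross at $s$ is unique up to unique isomorphism and functorial in $A$.
\item An open neighborhood suffices if and only if $A_s$ has a Raynaud cross. This holds at every point if $A[n]$ is constant for some $n\geq3$ which is invertible in $\cO_S^+$.
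\item Near $s$, the quotient $B$ is the generic fiber of a formal abelian scheme if and only if $B_s$ has good reduction over $K^+$. This is automatic if $s$ has rank one.
\end{enumerate}
\end{introtheorem}

By (2), the finite separable extension in \cite{KW} is replaced by one explicit finite \'etale cover, the frame bundle of $A[n]$. Over a point, (2) says that the field $K(A[n])$ suffices.

One cannot ask for a cross which is Raynaud at all points near $s$, see Example \ref{e:legendre}. The only obstruction is the variation of the \emph{toric rank}, the rank $r(s)$ of the torus in the Raynaud cross of $A_s$. In Corollary \ref{c:global} we obtain the following global statement.

\begin{introcorollary}\label{t:2}
Suppose that all fibers of $A\to S$ have Raynaud crosses. Then the toric rank is lower semicontinuous. It is locally constant if and only if there are exact sequences as above over all of $S$ which locally form a uniformization cross that is Raynaud at every point.
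\end{introcorollary}

Here $M$ is a local system. Unlike over a field, it need not become constant on any finite \'etale cover, see Example \ref{e:monodromy}.

The marked N\'eron models of \cite[Thm.~3]{KW} also exist in families. The following semi-abelian reduction theorem is Theorem \ref{t:neron}.

\begin{introtheorem}\label{t:3}
Let $A\to S$ be an abeloid variety. Every point of $S$ has an affinoid \'etale neighborhood $U=\Spa(R,R^+)$ with an exact sequence
\[
0\to\cT\to\cE\to\cB\to0
\]
of formal semi-abelian schemes over a ring of definition of $R$, where $\cT$ is a split formal torus, such that the generic fibers are open subgroups of the groups $T,E,B$ of Theorem \ref{t:1}. The map $\cE_\eta\to A_U$ is an open immersion, and $\cE$ induces the marked N\'eron model of every fiber of $A_U$.
\end{introtheorem}

In contrast to Theorem \ref{t:1}, we do not make this \'etale neighborhood explicit. We do not treat strong marked N\'eron models.

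Our last result concerns duality. The dual of an abeloid variety is known to exist over affinoid fields \cite[Cor.~7.6.5]{Lut}, \cite[Cor.~4.9]{KW}. It also exists for families with good reduction, and for rigid families with a uniformization in which $B$ has good reduction; see \cite[\S6]{BL} and the discussion in \cite[\S4.3]{Ger}. By Example \ref{e:legendre}, a general family is not even locally of this kind. Theorem \ref{t:dual} removes the hypothesis.

\begin{introtheorem}\label{t:4}
For every abeloid variety $A\to S$, the functor of translation-invariant line bundles is represented by an abeloid variety $A^\vee\to S$.
\end{introtheorem}

The relative theories in \cite{BL,FC} start from a semi-abelian scheme over a complete ring, or from a given Raynaud extension with a lattice. For polarized families such input is supplied by toroidal compactifications, but these are not available for non-algebraic families. We start instead from the results of \cite{Lut,KW} on the fiber $A_s$. There are two difficulties. First, analytic morphisms do not extend from a fiber to a neighborhood, they can only be approximated. We correct an approximation of $T_s\to E_s$ to a homomorphism by an analytic version of the rigidity of tori \cite[Exp.~IX]{SGA3}. Second, $T$ and $E$ are not quasi-compact, so limit arguments do not produce $E/T$. We control these spaces uniformly by a tropicalization map, which we define by the limit that Tate used for canonical heights. For the dual we give a version of Mumford's proof that the Picard scheme of an abelian scheme is smooth \cite[Prop.~6.7]{GIT} in which bounded torsion is allowed.

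The paper is organized as follows. Section \ref{s:2} fixes the conventions and states the results over affinoid fields that we use. Section \ref{s:3} extends spaces, morphisms and formal models from a fiber to a neighborhood. We construct the uniformization in Section \ref{s:4}, the N\'eron models in Section \ref{s:5}, and the dual in Section \ref{s:6}.

\section{Conventions and background}\label{s:2}

\subsection{Charts and smooth morphisms}

\begin{convention}
Huber pairs are complete and Tate. A \emph{space} is a strongly sheafy analytic adic space \cite{HK}: it is locally $\Spa(R,R^+)$ with $R\langle x_1,\dots,x_d\rangle$ sheafy for all $d$. The word affinoid refers to such a pair. Exact sequences and quotients are formed in sheaves for the analytic topology on the category of spaces. We write $\varpi$ for a pseudo-uniformizer. Rings of definition $R_0$ contain $\varpi$ and lie in $R^+$, so that $R^+$ is their filtered union. We abbreviate quasi-compact and quasi-separated to qcqs.
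\end{convention}

\begin{definition}
A \emph{chart} over $S=\Spa(R,R^+)$ is $X=\Spa(C,C^+)$ with a presentation
\[
C=R\langle x_1,\dots,x_d\rangle/\overline{(f_1,\dots,f_m)}
\]
such that $\Delta=\det(\partial f_i/\partial x_j)_{i,j\leq m}$ is a unit of $C$ and $C^+$ is the integral closure of the image of $R^+\langle x\rangle$. The \emph{standard ring} $C_0\subseteq C$ over $R_0$ is the image of $R_0\langle x\rangle$.
\end{definition}

Thus $X(D,D^+)=\{a\in(D^+)^d\mid f(a)=0\}$. After scaling $f$ we may assume that $f_i\in R_0\langle x\rangle$. Since $\Delta,f_1,\dots,f_m$ generate the unit ideal of $R\langle x\rangle$, there is an identity
\begin{equation}\label{eq:jac}
\varpi^c=u\Delta+\textstyle\sum v_if_i,\qquad u,v_i\in R_0\langle x\rangle .
\end{equation}
We need the usual Newton lemma, cf.\ \cite{Elk}.

\begin{lemma}\label{l:newton}
Let $N>2c$ and let $D_0$ be a $\varpi$-adically complete $\varpi$-torsion free $R_0$-algebra. Let $a\in D_0^d$ satisfy $f(a)\in\varpi^ND_0^m$, and let $b\in\varpi^ND_0^m$. There is a unique $a'\in a+\varpi^{N-c}(D_0^m\times0)$ with $f(a')=b$.
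\end{lemma}
\begin{proof}
Let $J=(\partial f_i/\partial x_j(a))_{i,j\leq m}$. By \eqref{eq:jac}, $\varpi^cJ^{-1}$ has entries in $D_0$. For $a'=a+\varpi^{N-c}(h,0)$, the equation becomes $h+\varpi^{N-2c}H(h)=\varpi^{c-N}J^{-1}(b-f(a))$ with $H\in D_0\langle h\rangle^m$. It has a unique solution by the contraction principle.
\end{proof}

Let $X'\subseteq\dB^d_S$ be the rational subset $\{|f_i|\leq|\varpi|^N\}$. The case $b=0$ defines a retraction $\rho\colon X'\to X$, and the lemma shows that $(\rho,\varpi^{-N}f)\colon X'\to X\times\dB^m$ comes from an isomorphism of Huber pairs. Hence $C\langle y_1,\dots,y_m\rangle$ is strongly sheafy. So is $C$, because its \v Cech complexes are direct summands of those of $C\langle y\rangle$; compare Gabber's argument in \cite{HK}. Therefore charts are spaces. Charts are stable under base change and composition, and rational subsets of charts are charts.

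A \emph{field point} of $S$ is a morphism $\xi\colon\Spa(F,F^+)\to S$ from an affinoid field. For $X\to S$ we write $X_\xi$ for the fiber and $X(\xi)$ for its set of sections. A point $s\in S$ is regarded as a field point through its completed residue field.

\begin{definition}
A morphism $X\to S$ is \emph{smooth} if it is a chart locally on source and target. A smooth morphism is \emph{proper} if it is qcqs and $X(F,F^+)\to X(F,F^\circ)$ is bijective for every field point of $S$. An \emph{abeloid variety} over $S$ is a smooth proper group space with connected fibers.
\end{definition}

For locally strongly Noetherian $S$ these are Huber's notions \cite[\S1.3, Cor.~1.6.10, Prop.~1.7.1]{Hub}. Smooth morphisms of sousperfectoid spaces \cite[\S IV.4]{FS} are smooth in our sense. Commutativity of abeloid varieties is part of Corollary \ref{c:abeloid}.

\subsection{Abeloid varieties over affinoid fields}

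We use the following results. For $K^+=K^\circ$ they are due to L\"utkebohmert \cite[\S\S5.4, 6.3, 7.6]{Lut}. See \cite[Def.~6.3]{KW} for marked N\'eron models.

\begin{theorem}[{\cite[Thm.~4.7, Cor.~4.9, Prop.~6.5, Thm.~6.7, Cor.~6.8]{KW}}]\label{t:field}
Let $A$ be an abeloid variety over $\Spa(K,K^+)$.
\begin{enumerate}
\item $A$ is commutative and has a Raynaud cross after a finite separable affinoid field extension. It has one if and only if its restriction to $\Spa(K,K^\circ)$ has one. Homomorphisms lift uniquely to Raynaud crosses, and $H^1(E,\dZ)=0$ for a Raynaud cross.
\item After a further such extension there is an exact sequence $0\to\cT\to\cE\to\cB\to0$ of formal semi-abelian schemes over $K^+$, with $\cT$ the split formal torus, whose generic fiber maps to $0\to T\to E\to B\to0$ by open immersions. The map $\cE_\eta\to A$ is an open immersion.
\item A formal semi-abelian scheme whose generic fiber is an open subgroup of $A$ is the marked N\'eron model of $A$.
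\item On spaces locally of topologically finite type over $\Spa(K,K^+)$, the functor of translation-invariant line bundles on $A$ is represented by an abeloid variety of the same dimension.
\end{enumerate}
\end{theorem}

\section{From a fiber to its neighborhoods}\label{s:3}

Fix an affinoid $S=\Spa(R,R^+)$ and a point $s$ with completed residue field $(K,K^+)$. The pairs $(U,R_0)$, where $U$ is a rational neighborhood of $s$ and $R_0$ is a ring of definition of $\cO(U)$, form a directed set. All colimits refer to this set. We say that a statement holds \emph{after shrinking} if it holds after base change to a sufficiently large pair, and we then write $S$ again for $U$. The ring $\varinjlim R=\cO_{S,s}$ has dense image in $K$, and $\varinjlim R_0=\cO^+_{S,s}$ is the preimage of $K^+$.

\subsection{Approximating spaces and morphisms}

For a chart $X=\Spa(C,C^+)$ we denote by $C_{s,0}\subseteq C_s$ the standard ring of $X_s$ over $K^+$.

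\begin{lemma}\label{l:limit}
Let $X\to S$ be smooth and qcqs.
\begin{enumerate}
\item Every quasi-compact open subset of $X_s$ is the fiber of one of $X$. If $W,W'\subseteq X$ are open, $W$ is quasi-compact and $W_s\subseteq W'_s$, then $W\subseteq W'$ after shrinking.
\item If $X$ is a chart, then $\varinjlim C/\varpi^NC_0=C_s/\varpi^NC_{s,0}$ and $\varinjlim C_0/\varpi^N=C_{s,0}/\varpi^N$ for all $N\geq0$. Rational subsets of $X_s$ are fibers of rational subsets after shrinking.
\end{enumerate}
\end{lemma}
\begin{proof}
(2) We have $\varinjlim R/\varpi^NR_0=K/\varpi^NK^+$. The group $C/\varpi^NC_0$ is the quotient of $(R/\varpi^NR_0)[x]$ by the image of $\sum f_iR[x]$. This gives the first formula, and the second follows by comparison with $N=0$. A rational subset does not change under small perturbations of its defining functions.

(1) The fiber $X_s$ is the subspace $\bigcap_U X_U$ of $X$, which gives the first assertion. The sets $W_U\setminus W'$ are closed in the constructible topology of $W$, which is compact, and their intersection is empty.
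\end{proof}

If $X$ and $Y$ are charts, we give $Y(X)\subseteq\cO(X)^d$ the subspace topology. Composition with a fixed morphism of charts is continuous.

\begin{lemma}\label{l:approx}
\begin{enumerate}
\item After shrinking, a chart over $(K,K^+)$ is isomorphic to the fiber of a chart over $S$, compatibly with standard rings.
\item For charts $X,Y$ over $S$, the image of $\varinjlim Y(X_U)\to Y(X_s)$ is dense.
\item An endomorphism $h$ of a chart with $h^*x_i\in x_i+\varpi C_0$ for all $i$ is an automorphism, and $h^*C_0=C_0$.
\item Let $h\colon X\to Y$ be a morphism of quasi-separated smooth $S$-spaces with $X$ quasi-compact. If $h_s$ is an open immersion, then so is $h$ after shrinking.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $f,u,v_i$ over $K^+$ as in \eqref{eq:jac}, and polynomials $f',u',v_i'$ over $R_0$ congruent to them modulo $\varpi^{2c+1}$. After shrinking, $u'\Delta'+\sum v_i'f_i'\in\varpi^c(1+\varpi R_0[x])$. So $f'$ defines a chart with the same constant $c$. Apply Lemma \ref{l:newton} to $f$ at the tautological zero of $f'$ in its standard ring over $K^+$, and vice versa. The resulting maps of standard rings are mutually inverse by uniqueness.

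(2) Approximate the coordinates of $X_s\to Y_s$ by functions on $X$. After shrinking, these define a map to the rational neighborhood $Y'$ of $Y$ considered after Lemma \ref{l:newton}. Compose it with the retraction $\rho\colon Y'\to Y$.

(3) The map $h^*$ preserves $C_0$ and is the identity modulo $\varpi$, so it is an automorphism of $C_0$. The ring $C^+$ is the integral closure of $R^+C_0$.

(4) Suppose first that $X,Y$ are charts and $h_s$ is an isomorphism. By (2), choose $h'\colon Y\to X$ with $h'_s$ close to $h_s^{-1}$. After shrinking, $hh'$ and $h'h$ satisfy the condition in (3). Hence $h$ is an isomorphism.

In general, cover $X_s$ by finitely many rational subsets of fibers of charts whose images are rational subsets of fibers of charts. By Lemma \ref{l:limit} and the first case, we obtain a cover of $X$ by charts $X_i$ which map isomorphically onto open charts $Y_i\subseteq Y$. The quasi-compact open sets $h^{-1}(Y_i)$ and $X_i$ have the same fiber, so they agree after shrinking.
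\end{proof}

\subsection{Approximating morphisms to smooth groups}

Let $G\to S$ be a quasi-separated smooth group, written multiplicatively in this subsection. After shrinking, the unit section is the point $x=0$ of a chart. By Lemma \ref{l:newton}, the last $g=d-m$ coordinates identify a neighborhood of it with a ball. By quasi-compactness, every open neighborhood of the zero section of a ball contains a smaller ball. So multiplication and inversion are given by power series near $0$. After rescaling, we get an open subgroup $G^{(0)}\cong\dB^g_S$ on which they are $x+y$ and $-x$, up to terms of degree at least two with coefficients in $\varpi R_0$.

For an affinoid $Y=\Spa(D,D^+)$ over $S$ with a ring of definition $D_0$ over $R_0$, put $G^{(N)}(D_0)=\varpi^ND_0^g\subseteq G^{(0)}(Y)$. These are subgroups, $G^{(0)}(D_0)$ is complete for this filtration, and the graded pieces are the additive groups $(\varpi^ND_0/\varpi^{N+1}D_0)^g$. We topologize $G(Y)$ by the cosets $hG^{(N)}(D_0)$.

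A morphism $\varphi$ from a chart $X$ to $G$ is continuous on $Y$-points. Indeed, $(a,b)\mapsto\varphi(a)^{-1}\varphi(b)$ maps some tube $\{|a_i-b_i|\leq|\varpi|^N\}\subseteq X\times X$ into the chart $G^{(0)}$. In particular, homomorphisms of smooth groups are continuous. If $X\subseteq G$ is an open chart, then multiplication maps $X\times\varpi^N\dB^g$ into $X$ for large $N$. Hence $X(Y)$ is an open subspace of $G(Y)$. Together with Lemma \ref{l:approx}(3), this shows:

\begin{remark}\label{r:perturb}
Let $h\colon Y\to G$ be an open immersion of a chart. Every $h'\in G(Y)$ close enough to $h$ is of the form $h\circ\alpha$, where $\alpha$ is an automorphism of $Y$ preserving the standard ring.
\end{remark}

The proof of the next result is a form of Cartan's splitting lemma.

\begin{proposition}\label{p:dense}
For every chart $Y$ over $S$, the image of $\varinjlim G(Y_U)\to G(Y_s)$ is dense.
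\end{proposition}
\begin{proof}
Let $h\in G(Y_s)$. If $h$ factors through the fiber of an open chart of $G$, use Lemma \ref{l:approx}(2). In general this holds on the members of a finite rational cover of $Y_s$. By Tate's reduction (see \cite[\S2.4]{KL}), this cover is refined by one obtained by finitely many successive subdivisions into sets $\{|f|\leq1\}$ and $\{|f|\geq1\}$. By induction we may therefore assume that $h$ can be approximated on the fibers of $Y_1=\{|f|\leq1\}$ and $Y_2=\{|f|\geq1\}$, where $f\in C=\cO(Y)$.

The standard rings $C_{1,0}$, $C_{2,0}$, $C_{12,0}$ of $Y_1$, $Y_2$, $Y_1\cap Y_2$ are topologically generated over $C_0$ by $f$, by $f^{-1}$, and by both. Thus $C_{1,0}\oplus C_{2,0}\to C_{12,0}$ is surjective. By successive approximation, every element of $G^{(N)}(C_{12,0})$ has the form $d_1d_2^{-1}$ with $d_i\in G^{(N)}(C_{i,0})$.

Choose $h_i\in G(Y_i)$ with $h_{i,s}\in hG^{(N)}(C_{i,s,0})$. After shrinking, $h_1^{-1}h_2$ lies in $G^{(N)}(C_{12,0})$ by Lemma \ref{l:limit}. Write it as $d_1d_2^{-1}$. Then $h_1d_1$ and $h_2d_2$ glue to $h'\in G(Y)$, and $h^{-1}h'_s$ restricts to an element of $G^{(N)}(C_{i,s,0})$ on $Y_{i,s}$. Since $C_s\to C_{1,s}\times C_{2,s}$ is a topological embedding, $h'_s$ tends to $h$ as $N\to\infty$.
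\end{proof}

\subsection{Extending formal models}

\begin{definition}
A \emph{model} of a qcqs smooth $S$-space $X$ is a separated $\varpi$-adic formal $R_0$-scheme $\cX$ with generic fiber $X$, such that $\cX\otimes R_0/\varpi^N$ is flat and of finite presentation over $R_0/\varpi^N$ for all $N$, and such that $\cX$ is covered by formal spectra of standard rings of charts. Here the generic fiber of $\Spf C_0$ is the chart $\Spa(C,C^+)$.
\end{definition}

The \emph{standard} open subsets $\Spf C_0$ form a basis of $\cX$. Models are stable under products and under base change. Every quasi-compact separated smooth formal scheme is a model of its generic fiber. A morphism of models is determined by its generic fiber, since the source is $\varpi$-torsion free and the target is separated.

Over $K^+$ we use Raynaud's theory of formal models \cite[Ch.~II]{FK}, \cite{Din}. Given a finite cover of a smooth proper space by charts, every admissible formal model is dominated by one which is an admissible blow-up of $\Spf C_0$ over each of these charts. Such a blow-up is covered by formal spectra of standard rings of rational subsets. Hence models in our sense are cofinal. In particular, morphisms and line bundles extend to suitable models. Models of proper spaces are proper \cite[Lem.~3.11]{KW}.

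\begin{lemma}\label{l:flat}
For a chart $X$, the formal scheme $\Spf C_0$ is a model of $X$ after shrinking.
\end{lemma}
\begin{proof}
Put $P=R_0\langle x\rangle$ and $P_s=K^+\langle x\rangle$. Finitely generated $\varpi$-torsion free $P_s$-modules are finitely presented \cite[\S0.9.2]{FK}. So there is an exact sequence
\[
P_s^b\xrightarrow{\ \tau'\ }P_s^a\xrightarrow{\ \sigma'\ }P_s\to C_{s,0}\to0,
\]
and it stays exact modulo $\varpi$. We may take $\sigma'=(f,f\alpha')$ for a matrix $\alpha'$ over $K\langle x\rangle$. By the Jacobian condition, the relations among the $f_i$ in $K\langle x\rangle$ are generated by the Koszul relations. Hence $\tau'=\kappa(\alpha')\beta'$, where the columns of $\kappa(\alpha')$ are the Koszul relations and the tautological relations expressing $f\alpha'$ in terms of $f$, and $\beta'$ is a matrix over $K\langle x\rangle$.

Approximate $\alpha',\beta'$ by matrices $\alpha,\beta$ over $R\langle x\rangle$, and put $\sigma=(f,f\alpha)$ and $\tau=\kappa(\alpha)\beta$. Then $\sigma\tau=0$. After shrinking, $\sigma,\tau$ have entries in $P$, and their fibers are congruent to $\sigma',\tau'$ modulo $\varpi$. Denote reduction modulo $\varpi$ by a bar. By \cite[11.2.6]{EGA}, after shrinking, $\bar\sigma$ is defined over a Noetherian subring of $R_0/\varpi$ over which its cokernel is flat. Therefore $\ker\bar\sigma$ is finitely generated and commutes with base change. It is generated by the columns of $\bar\tau$ in the colimit, and hence after shrinking.

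Let $I=\operatorname{im}\sigma$. If $\sigma(u)\in\varpi P$, then $u=\tau(v)+\varpi u'$ and $\sigma(u)=\varpi\sigma(u')$. Thus $I\cap\varpi^NP=\varpi^NI$ for all $N$. So $P/I$ is $\varpi$-torsion free, and the finitely generated ideal $I$ is closed. As $I[1/\varpi]=(f)$, we get $C_0=P/I$. This ring is flat modulo $\varpi$, and hence modulo $\varpi^N$ by the local flatness criterion.
\end{proof}

Since $\varinjlim R_0/\varpi^N=K^+/\varpi^N$, the limit theorems of \cite[\S8]{EGA} apply to the reductions of models. We use them without further comment.

\begin{proposition}\label{p:models}
The following hold after shrinking.
\begin{enumerate}
\item Let $\cX,\cY$ be models of $X,Y$. A morphism $h\colon X\to Y$ extends to $\cX\to\cY$ if $h_s$ extends to $\cX_s\to\cY_s$.
\item Let $X$ be a quasi-compact open subspace of a quasi-separated smooth group $G$. Every model of $X_s$ is the base change of a model of $X$.
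\item Let $\cX$ be a model of $X$ and $L$ a line bundle on $X$. Every line bundle $\cL_s$ on $\cX_s$ with generic fiber $L_s$ is the base change of a line bundle $\cL$ on $\cX$ with generic fiber $L$. A section of $L$ which generates $\cL_s$ generates $\cL$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We can cover $\cX$ by finitely many standard open sets whose fibers are mapped into fibers of standard open sets of $\cY$. By Lemma \ref{l:limit}(1) and uniqueness, we may assume $\cX=\Spf C_0$ and $\cY=\Spf C_0'$. The finitely many topological generators of $C_0'$ are mapped into $C_{s,0}$, and hence into $C_0$ by Lemma \ref{l:limit}(2).

(2) Cover the given model by finitely many standard open sets. By Lemma \ref{l:approx}(1), Proposition \ref{p:dense}, Remark \ref{r:perturb} and Lemma \ref{l:approx}(4), these are the formal spectra of the rings $C_{i,s,0}$ for open charts $X_i\subseteq G$. We may assume that $X=\bigcup X_i$ and, by Lemma \ref{l:flat}, that $\cX_i=\Spf C_{i,0}$ is a model of $X_i$. Extend $\cX_{i,s}\cap\cX_{l,s}$ to a quasi-compact open set $\cX_{il}\subseteq\cX_i$. After shrinking, its generic fiber is $X_i\cap X_l$, and (1) gives isomorphisms $\cX_{il}\cong\cX_{li}$ which respect triple overlaps. They satisfy the cocycle condition by uniqueness. The glued formal scheme is separated after shrinking.

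(3) Cover $\cX$ by finitely many standard open sets on whose fibers $\cL_s$ has a generator. On a chart, $L$ is given by a finite projective module \cite[Thm.~2.7.7]{KL}. So these generators can be chosen to come from sections of $L$. By Lemma \ref{l:limit}, the sections generate $L$ and their ratios are units on $\cX$ after shrinking. This defines $\cL$. The last claim follows from the same lemma.
\end{proof}

For a line bundle $\cL$ on a proper model $\cX$, the complex $R\Gamma(\cX,\cL)$ is perfect over $R_0$. Its formation commutes with base change to $D_0$ and to $D_0/\varpi^N$ for every $\varpi$-adically complete $R_0$-algebra $D_0$. This follows from the statements modulo $\varpi^N$ by passing to the limit \cite[Tags 0B91, 0CQG]{Stacks}.

\begin{corollary}\label{c:abeloid}
Let $G\to S$ be a qcqs smooth group such that $G_s$ is abeloid. After shrinking, $G$ is abeloid and commutative, and $\cO(G_Z)=\cO(Z)$ for all spaces $Z\to S$.
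\end{corollary}
\begin{proof}
By Proposition \ref{p:models}, $G$ has a model $\cX$, which is proper after shrinking. We have $G(F,F^+)=\cX(F^+)$. The valuative criterion for the valuation ring $F^+/F^{\circ\circ}$ gives $\cX(F^+)=\cX(F^\circ)$, so $G$ is proper.

The unit section splits $R\Gamma(\cX,\cO)[1/\varpi]$ as $R\oplus Q$, and $Q\otimes^L K$ has no cohomology in degrees $\leq0$. After shrinking, $Q$ is therefore represented by finite free modules in positive degrees. This gives $\cO(G_Z)=\cO(Z)$, so the fibers are connected. The commutator $G\times G\to G$ is trivial on the fiber. After shrinking it maps to the ball $G^{(0)}$, and then it is constant.
\end{proof}

\section{\texorpdfstring{The uniformization cross over $S$}{The uniformization cross over S}}\label{s:4}

We keep the setting of Section \ref{s:3} and write commutative groups additively, except for tori.

\subsection{Extending a cross from a fiber}

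Let $Y_k=\{|\varpi|^k\leq|t|\leq|\varpi|^{-k}\}\subseteq\dG_m$. This is a chart whose standard ring $P_k$ is topologically generated by $\varpi^kt$ and $\varpi^kt^{-1}$. The group $Y_0$ acts on $Y_k$, and $\dG_m=\bigcup_{j\in\dZ}\varpi^jY_1$.

\begin{lemma}\label{l:torus}
Let $G\to S$ be a quasi-separated smooth commutative group. Then
\[
\varinjlim\operatorname{Hom}(\dG_{m,U},G_U)\longrightarrow\operatorname{Hom}(\dG_{m,s},G_s)
\]
is bijective.
\end{lemma}
\begin{proof}
We first claim that a homomorphism $\psi\colon\dG_m\to G$ with $\psi|_{Y_1}\in G^{(0)}(P_1)$ is zero. If $\psi|_{Y_1}\in G^{(N)}(P_1)$, then the coordinates of $\psi$ satisfy $\psi(ut)\equiv\psi(u)+\psi(t)$ modulo $\varpi^{N+1}$ on $Y_0\times Y_1$. Taking constant terms in $u$ gives $\psi(t)\equiv0$. Hence $\psi$ vanishes on $Y_1$, and so everywhere. With Lemma \ref{l:limit}, the claim gives injectivity.

Let $\chi\colon\dG_{m,s}\to G_s$ be a homomorphism. By Proposition \ref{p:dense} there is $f\colon Y_2\to G$ with $f_s-\chi\in G^{(0)}(P_{2,s})$. On $Y_0\times Y_2$ put
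\[
z(u,t)=f(ut)-f(u)-f(t).
\]
After shrinking, $z\in G^{(0)}(P_2\langle u^{\pm1}\rangle)$. Suppose that $z\in G^{(N)}(P_2\langle u^{\pm1}\rangle)$, and let $b(t)\in G^{(N)}(P_2)$ be its constant term in $u$, taken coordinatewise. The identity
\[
z(uv,t)+z(u,v)=z(u,vt)+z(v,t)
\]
holds in $G$, and hence holds additively for the coordinates modulo $\varpi^{N+1}$. Taking constant terms in $u$ gives $b(t)+b(v)\equiv b(vt)+z(v,t)$. So replacing $f$ by $f+b$ moves $z$ into $G^{(N+1)}$. This step needs no shrinking. In the limit we obtain $f$ with $f(ut)=f(u)+f(t)$ on $Y_0\times Y_2$, and still $f_s-\chi\in G^{(0)}(P_{2,s})$.

After shrinking, $f(tt')-f(t)-f(t')$ maps $Y_1\times Y_1$ into $G^{(0)}$. Its coordinates are Laurent series invariant under $Y_0\times Y_0$, so they are constant. As $f(1)=0$, we get $f(tt')=f(t)+f(t')$ on $Y_1\times Y_1$. Therefore the maps $\varpi^jt\mapsto jf(\varpi)+f(t)$, for $t\in Y_1$, agree on overlaps and define a homomorphism $\dG_m\to G$ extending $f$. Its fiber is $\chi$, by the first claim applied over $(K,K^+)$.
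\end{proof}

\begin{lemma}\label{l:cover}
Let $A\to S$ be an abeloid variety and $M=\underline{\dZ}^r$. The category of commutative extensions of $A_s$ by $M$ is the $2$-colimit of the categories of commutative extensions of $A_U$ by $M$.
\end{lemma}
\begin{proof}
An $M$-torsor on a qcqs space is given by locally constant functions on the overlaps of a finite quasi-compact open cover. So by Lemma \ref{l:limit}(1) the analogous statement holds for $M$-torsors on $A$, $A^2$ and $A^3$. An extension is a torsor on $A$ with an isomorphism of torsors on $A^2$, the addition law, subject to identities on $A^2$ and $A^3$.
\end{proof}

Now fix a uniformization cross of $A_s$. By these lemmas we may assume that $E_s$ is the fiber of an extension $0\to M\to E\to A\to0$, and that $T_s\to E_s$ is the fiber of a homomorphism $j\colon T=\dG_m^r\to E$. The group $E$ is smooth and quasi-separated. Put $T_k=Y_k^r$, and write $\varpi^\nu\in T(S)$ for $\nu\in\dZ^r$.

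\begin{lemma}\label{l:bounded}
After shrinking, the following hold.
\begin{enumerate}
\item For every quasi-compact open $Z\subseteq E$ there is $k$ with $j^{-1}(Z)\subseteq T_k$.
\item There is a quasi-compact open $Z_0\subseteq E$ with $E=\bigcup_\nu\,(Z_0+j(\varpi^\nu))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a quasi-compact open $\Omega\subseteq E$ which contains the zero section and surjects onto $A$. Fix a norm on $M_\dR=\dR^r$. For a field point $\xi$ of $S$ and $e\in E(\xi)$, choose $m(e)\in M$ with $e\in\Omega(\xi)+m(e)$. The set $\Omega+\Omega-\Omega$ is quasi-compact, so it meets only finitely many of the sections in $M$. Hence there is a constant $c$, independent of $\xi$, which bounds $\|m(e+e')-m(e)-m(e')\|$ as well as the difference of any two choices of $m(e)$. Therefore
\[
\lambda_\xi(e)=\lim_{i\to\infty}2^{-i}m(2^ie)
\]
exists and defines a homomorphism $E(\xi)\to M_\dR$ with
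\begin{equation}\label{eq:lambda}
\|\lambda_\xi(e)-m\|\leq c\quad\text{whenever } e\in\Omega(\xi)+m .
\end{equation}
It is the identity on $M$ and does not depend on $\Omega$. By \eqref{eq:lambda}, it is bounded on every quasi-compact open subset of $E$, uniformly in $\xi$. Conversely, all $e$ with $\|\lambda_\xi(e)\|$ below a given bound lie in one quasi-compact open subset.

Define a linear map $\ell_\xi\colon\dR^r\to M_\dR$ by $\ell_\xi(\nu)=\lambda_\xi(j(\varpi^\nu))$ for $\nu\in\dZ^r$. Since $E_s$ is a $T_s$-torsor over the quasi-compact space $B_s$, statement (2) holds on the fiber. So $M$ lies within bounded distance of the image of $\ell_s$. Hence $\ell_s$ is surjective, and thus bijective.

Let $\nu$ be a basis vector and $k\geq1$. The section $j(\varpi^{k\nu})$ lies in a single translate $\Omega+m$ over a neighborhood of $s$. By \eqref{eq:lambda}, $\|\ell_\xi(\nu)-\ell_s(\nu)\|\leq2c/k$ for all field points $\xi$ of this neighborhood. Taking $k$ large, we may assume that all $\ell_\xi$ are invertible and that $\ell_\xi^{\pm1}$ are uniformly bounded.

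For (1), write $t\in T(\xi)$ as $\varpi^\nu t_1$ with $t_1\in T_1(\xi)$. If $j(t)\in Z(\xi)$, then $\ell_\xi(\nu)=\lambda_\xi(j(t))-\lambda_\xi(j(t_1))$ is uniformly bounded, and so is $\nu$. For (2), let $e\in E(\xi)$ and choose $\nu\in\dZ^r$ nearest to $\ell_\xi^{-1}\lambda_\xi(e)$. Then $\lambda_\xi(e-j(\varpi^\nu))$ is uniformly bounded.
\end{proof}

\begin{theorem}\label{t:cross}
Let $A\to S$ be an abeloid variety.
\begin{enumerate}
\item After shrinking, every uniformization cross of $A_s$ is the fiber of a uniformization cross of $A$.
\item A homomorphism $\varphi\colon A\to A'$ of abeloid varieties with crosses has at most one lift to the crosses. Every lift of $\varphi_s$ extends to a lift of $\varphi$ after shrinking.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) It remains to show that $j$ is a monomorphism and that $E/T$ is an abeloid variety. By Lemma \ref{l:approx}(1) there are finitely many charts $V_i$ over $S$ whose fibers form an open cover of $B_s$ on which $E_s\to B_s$ has sections. Approximate these sections by morphisms $\sigma_i\colon V_i\to E$ using Proposition \ref{p:dense}. By Remark \ref{r:perturb}, the composite of $\sigma_{i,s}$ with $E_s\to B_s$ is still an open immersion with image $V_{i,s}$. Hence the fibers of the $T$-equivariant maps
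\[
\phi_i\colon T\times V_i\to E,\qquad(t,v)\mapsto j(t)+\sigma_i(v),
\]
are open immersions which cover $E_s$.

By Lemma \ref{l:bounded} we can choose $k\geq1$ such that $T_k$ contains the preimages under $j$ of all the sets $\sigma_i(V_i)-\sigma_l(V_l)$, and such that the fibers of the $\phi_i(T_k\times V_i)$ cover $Z_{0,s}$. After shrinking, the restrictions of the $\phi_i$ to $T_k\times V_i$ are open immersions by Lemma \ref{l:approx}(4), and their images cover $Z_0$. Translation by the $\varpi^\nu$ shows that the $\phi_i$ are local isomorphisms and that their images $E_i$ cover $E$.

Suppose that $\phi_i(t,v)=\phi_i(t',v')$ for points with values in some space. Then $j(t/t')=\sigma_i(v')-\sigma_i(v)$, so $t/t'\in T_k$. From $\phi_i(t/t',v)=\phi_i(1,v')$ we get $t=t'$ and $v=v'$. Thus $\phi_i$ is a monomorphism, and hence an open immersion. In particular $T$ acts freely on $E$.

The sheaf $B=E/T$ is covered by the open subsheaves $E_i/T\cong V_i$. They overlap in the sets $\sigma_i^{-1}(E_l)=\sigma_i^{-1}(\phi_l(T_k\times V_l))$, which are quasi-compact. So $B$ is a qcqs smooth group with fiber $B_s$. It is abeloid after shrinking by Corollary \ref{c:abeloid}.

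(2) Two lifts differ by a homomorphism $E\to M'$, which vanishes because $E$ has connected fibers. A lift $E_s\to E'_s$ extends by Lemma \ref{l:cover}. The map $T_s\to T'_s$ is given by an integer matrix, so it extends too. The two extensions are compatible after shrinking by Lemma \ref{l:torus}.
\end{proof}

\subsection{Level structures}

Next we determine a field extension which suffices on a fiber. Over discretely valued fields there are criteria of N\'eron--Ogg--Shafarevich type for abeloid varieties \cite{NSZ}, whose proofs use formal N\'eron models. The residue fields of $S$ are in general not discretely valued, so we descend the good reduction model directly.

\begin{proposition}\label{p:level}
Let $A$ be an abeloid variety over $\Spa(K,K^+)$, and let $n\geq3$ be invertible in $K^\circ$. If all points of $A[n]$ are $K$-rational, then $A$ has a Raynaud cross.
\end{proposition}
\begin{proof}
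By Theorem \ref{t:field}(1) we may assume $K^+=K^\circ$. Choose a finite Galois extension $K'/K$ with group $\Gamma$ over which $A$ has a Raynaud cross $(M,T',E',B')$, and let $\cB'$ be the formal abelian model of $B'$. By Theorem \ref{t:field}(1) and (3), $\Gamma$ acts semilinearly on all these objects.

The groups $T'(K^{\rm sep})$ and $E'(K^{\rm sep})$ are $n$-divisible, so the Galois modules $M/nM$ and $B'[n]$ are subquotients of $A[n]$. By Minkowski's lemma, $\Gamma$ acts trivially on $M$. For $\varpi\in K$, the isomorphism $\ell_s$ in the proof of Lemma \ref{l:bounded} is canonical. So $\Gamma$ also acts trivially on the cocharacters of $T'$.

The inertia group of $K$ acts on the geometric special fiber of $\cB'$ by automorphisms of finite order which fix the $n$-torsion. By Serre's lemma these automorphisms are trivial. Reduction is bijective on $n$-power torsion points. Hence inertia fixes all $n$-power torsion points of $B'$.

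The special fiber is projective, so $\cB'$ is covered by $\Gamma$-stable affine open sets $\Spf P'$. Put $P=P'^{\,\Gamma}$, so that $P[1/\varpi]\otimes_KK'=P'[1/\varpi]$. We claim that
\begin{equation}\label{eq:descent}
P\otimes_{K^\circ}K'^\circ=P'.
\end{equation}
It suffices to show that for every $K$-subspace $W\subseteq P[1/\varpi]$ of finite dimension $d$, the module $W'=W_{K'}\cap P'$ has a basis in $W$. Since $P'$ is topologically free over $K'^\circ$, Gaussian elimination shows that $W'$ is a free direct summand of rank $d$. The $n$-power torsion points are Zariski dense in the geometric special fiber. So there are $d$ of them for which evaluation identifies the Galois-stable lattice
\[
\Lambda=W'\otimes_{K'^\circ}(K^{\rm sep})^\circ\subseteq W\otimes_KK^{\rm sep}
\]
with $((K^{\rm sep})^\circ)^d$. These points are defined over a finite unramified Galois extension $K_1/K$. Hence the basis of $\Lambda$ dual to them lies in $W_{K_1}$. By \'etale descent along $K^\circ\to K_1^\circ$, the free module $\Lambda\cap W_{K_1}$ has a basis in $W$. This is a basis of $\Lambda$, and hence of $W'$. This proves \eqref{eq:descent}.

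By \eqref{eq:descent} and faithfully flat descent modulo $\varpi^N$, the $\Spf P$ glue to a smooth proper formal scheme $\cB$ with $\cB_{K'^\circ}=\cB'$. The group law is equivariant, so it descends. By Galois descent of line bundles, $E'$ descends to a $\dG_m^r$-torsor $E\to\cB_\eta$. The group law of $E'$ and the maps $M\to E'\to A_{K'}$ descend as well. Finally, $E\to A$ is an \'etale torsor under the torsion free constant group $M$, so it is locally trivial in the analytic topology.
\end{proof}

\begin{corollary}\label{c:local}
Parts (1) and (2) of Theorem \ref{t:1} hold.
\end{corollary}
\begin{proof}
Let $(K',K'^+)$ be a finite separable affinoid field extension of $(K,K^+)$. By Krasner's lemma, $K'$ is defined by a monic polynomial over $\cO^+_{S,s}$. After shrinking, this polynomial defines a finite \'etale cover of $S$. The cover has a point over $s$ with completed residue field $(K',K'^+)$. Now combine Theorem \ref{t:field}(1), Theorem \ref{t:cross} and Proposition \ref{p:level}.
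\end{proof}

\begin{remark}
If $n$ is invertible in $\cO_S^+$, then $A[n]$ is \'etale locally constant, so it becomes constant on a finite \'etale cover. To see this, assume that $1/n\in R_0$ and that $A_s[n]$ is constant. The filtration of $A^{(0)}$ shows that $[n]$ is an automorphism of $A^{(0)}$. By Proposition \ref{p:dense}, each point of $A_s[n]$ extends to a section modulo $A^{(0)}$, and after correcting it by a section of $A^{(0)}$ it extends to an $n$-torsion section $a$. After shrinking we have $[n]^{-1}(A^{(0)})=\coprod_a(a+A^{(0)})$, since this holds on the fiber. So $A[n]$ is the disjoint union of the sections $a$.
\end{remark}

\subsection{Global uniformization}

\begin{corollary}\label{c:global}
Let $S$ be any space, and suppose that all fibers of $A\to S$ have Raynaud crosses. If $A$ has a cross of rank $r$ near $t\in S$, then $r(t)\geq r$, with equality if and only if the cross is Raynaud at $t$. Consequently, Corollary \ref{t:2} holds.
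\end{corollary}
\begin{proof}
Let $(\tilde M,\tilde T,\tilde E,\tilde B)$ be the Raynaud cross of $A_t$. Since $H^1(\tilde E,\dZ)=0$, there is a pointed map $\tilde E\to E_t$ over $A_t$. It is a homomorphism because $\tilde E^2$ is connected. Since $E_t$ is connected, $\tilde M\to M$ is surjective. So $r(t)\geq r$, and in case of equality $\tilde E=E_t$.

The map $T_t\to\tilde B$ is then zero. Indeed, over the rank one point its restriction to $Y_0^r$ comes from a homomorphism from a formal torus to a formal abelian scheme by Theorem \ref{t:field}(3). This homomorphism vanishes, and the identity theorem applies. Thus $T_t\subseteq\tilde T$. Both are split tori of the same rank, so they are equal and the cross is Raynaud at $t$. The converse is clear.

By Theorem \ref{t:cross} there is a cross of rank $r(s)$ near each point $s$. This gives semicontinuity. If the toric rank is locally constant, these crosses are Raynaud at all points after shrinking. By Theorem \ref{t:field}(1) and Theorem \ref{t:cross}(2), they are then uniquely isomorphic on overlaps, so they glue. Conversely, the rank of a local system is locally constant.
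\end{proof}

Two examples show that these statements cannot be strengthened in the obvious ways.

\begin{example}\label{e:legendre}
Over a non-Archimedean field of residue characteristic $\neq2$, consider the Legendre curve $y^2=x(x-1)(x-\lambda)$ on $S=\{|\varpi|\leq|\lambda|\leq1,\ |\lambda-1|=1\}$. Let $s$ be the rank two specialization of the Gauss point at which $|\lambda|<1$. Then $r(s)=0$. Every neighborhood of $s$ contains classical points with $|\lambda|<1$, where the toric rank is $1$. \'Etale maps are open, so no \'etale neighborhood of $s$ carries a cross which is Raynaud at all its points.
\end{example}

\begin{example}\label{e:monodromy}
Let $S=\dG_m/q^\dZ$ be a Tate curve. Locally on $S$, lift the identity of $S$ to a point $z$ of $\dG_m$. The subgroup $M\subseteq\dG_{m,S}^2$ generated by $(q,1)$ and $(z,q)$ does not depend on the lift. The quotient $A=\dG_{m,S}^2/M$ is an extension of two Tate curves, so it is an abeloid variety of constant toric rank $2$. If $M$ became constant on a connected finite \'etale cover $S'\to S$, then $S'\to S$ would lift to $\dG_m$. This is impossible because $S'$ is proper.
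\end{example}

\section{\texorpdfstring{Formal N\'eron models over $S$}{Formal N\'eron models over S}}\label{s:5}

We return to the setting of Section \ref{s:3}. A formal group scheme over $R_0$ is \emph{semi-abelian} (respectively \emph{abelian}) if all its reductions modulo $\varpi^N$ are.

\begin{proposition}\label{p:semiab}
Let $G\to S$ be a quasi-separated smooth commutative group, and let $\cG_s$ be a formal semi-abelian scheme over $K^+$ whose generic fiber is an open subgroup of $G_s$. After shrinking, $\cG_s$ is the base change of a formal semi-abelian scheme $\cG$ over $R_0$ whose generic fiber is an open subgroup of $G$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:limit}(1), the generic fiber of $\cG_s$ is the fiber of a quasi-compact open subgroup $H\subseteq G$. By Proposition \ref{p:models}, $\cG_s$ extends to a model $\cG$ of $H$, and the group structure extends to $\cG$. A semi-abelian scheme over a filtered colimit of rings descends to a semi-abelian scheme at some stage \cite[Lem.~5.2]{KW}. So $\cG\otimes R_0/\varpi$ is semi-abelian after shrinking. The other reductions are flat and finitely presented with the same fibers.
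\end{proof}

\begin{corollary}\label{c:good}
An abeloid variety $B\to S$ is the generic fiber of a formal abelian scheme after shrinking if and only if $B_s$ has good reduction. In particular, Theorem \ref{t:1}(3) holds.
\end{corollary}
\begin{proof}
The condition is necessary by base change. Conversely, apply Proposition \ref{p:semiab} to the formal abelian model of $B_s$. After shrinking, $\cG$ is proper and its generic fiber is all of $B$.
\end{proof}

\begin{theorem}\label{t:neron}
Let $A\to S$ have a cross which is Raynaud at $s$, and suppose that $A_s$ has a sequence $0\to\cT_s\to\cE_s\to\cB_s\to0$ as in Theorem \ref{t:field}(2). After shrinking, this sequence extends to an exact sequence $0\to\cT\to\cE\to\cB\to0$ over $R_0$ with the properties stated in Theorem \ref{t:3}. In particular, Theorem \ref{t:3} holds.
\end{theorem}
\begin{proof}
Let $\cT$ be the split formal torus with generic fiber $T_0$. Proposition \ref{p:semiab}, applied to $E$ and $B$, gives $\cE$ and $\cB$. By Lemma \ref{l:limit}(1) and Proposition \ref{p:models}(1), the maps $T\to E\to B$ induce homomorphisms $\cT\to\cE\to\cB$ with composite zero. After shrinking, $\cE\to\cB$ is smooth and surjective with kernel $\cT$ modulo $\varpi$. By flatness the same holds modulo every $\varpi^N$. The map $\cE_\eta\to A$ is an open immersion after shrinking by Lemma \ref{l:approx}(4). Theorem \ref{t:field}(3) now shows that $\cE_\xi$ is the marked N\'eron model of $A_\xi$ for every field point $\xi$. The hypotheses hold on an \'etale neighborhood of any point, as in the proof of Corollary \ref{c:local}.
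\end{proof}

\section{\texorpdfstring{The dual abeloid variety over $S$}{The dual abeloid variety over S}}\label{s:6}

Let $A\to S$ be an abeloid variety of relative dimension $g$ with unit section $e$. Denote by $\mu,p_1,p_2\colon A^2\to A$ the addition and the projections, and by $i_1,i_2\colon A\to A^2$ the inclusions of the axes. For a line bundle $L$ put
\[
\Lambda(L)=\mu^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}.
\]
As in \cite[Def.~4.8]{KW}, let $A^\vee(Z)$ be the group of classes of line bundles $L$ on $A_Z$ with $\Lambda(L)$ trivial. We write it additively. For such $L$, the bundle $e^*L$ is trivial. By Corollary \ref{c:abeloid}, line bundles on $A_Z$ and $A_Z^2$ rigidified along the unit section have no nontrivial automorphisms. Hence $A^\vee$ is a sheaf, and its representability is local on $S$. So we work in the setting of Section \ref{s:3}.

\subsection{Lifting line bundles}

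Start with any model $\cX_s$ of $A_s$. By Proposition \ref{p:models} we obtain proper models $\cX,\cX'$ of $A$ and $\cY$ of $A^2$ to which the unit sections extend, together with maps
\[
\mu,p_1,p_2\colon\cY\to\cX,\qquad i_1,i_2\colon\cX'\to\cY .
\]
On coherent cohomology put $\delta=\mu^*-p_1^*-p_2^*$ and $\iota=(i_1^*,i_2^*)$. A \emph{test ring} is a $\varpi$-adically complete $\varpi$-torsion free $R_0$-algebra $D_0$. Given $D_0$, we write $\cX_k=\cX\otimes D_0/\varpi^k$ and call this \emph{level $k$}.

\begin{lemma}\label{l:coh}
After shrinking, there are $c\geq1$ and classes $\theta_1,\dots,\theta_g\in H^1(\cX,\cO)$ with $\delta\theta_j=0$ such that, for all test rings and all $k$, the following modules are killed by $\varpi^c$:
\begin{enumerate}
\item[(a)] the kernel of $e^*$ on $H^0(\cX_k,\cO)$, on $H^0(\cX'_k,\cO)$ and on $H^0(\cY_k,\cO)$;
\item[(b)] the kernel and the cokernel of $(\theta_j)\colon(D_0/\varpi^k)^g\to H^1(\cX_k,\cO)$;
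\item[(c)] the kernel of $\iota$ on $H^1(\cY_k,\cO)$;
\item[(d)] the kernel of $\delta$ on $H^2(\cX_k,\cO)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first argue as for abelian schemes, cf.\ \cite[2.5.2]{BBM}. By the K\"unneth formula, $H^*(A_s,\cO)$ is a graded Hopf algebra. It vanishes above degree $g$. All classes in $H^1$ are primitive, so $H^1$ is the tangent space of the dual of $A_s$ and has dimension $g$. Hence $H^*=\bigwedge H^1$ by \cite[Ch.~VII, no.~21]{Ser}. On the fiber, $\iota$ is bijective in degree $1$. Moreover $\delta$ is injective in degree $2$, since $\delta(a\wedge b)=a\otimes b-b\otimes a$.

Let $\mathfrak p=\ker(R\to K)$. Over $R_{\mathfrak p}$, represent the cohomology of $\cX,\cY,\cX'$ by finite complexes of finite free modules whose differentials vanish modulo $\mathfrak p$, and represent $\delta,\iota$ by chain maps. In each complex $d^0=0$, because the section $1$ lifts. Let $J$ be the ideal generated by the entries of $d^1_\cX$.

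Both components of $\iota\delta$ factor through $e^*$. So $\iota^1\delta^1=h\,d^1_\cX$ for some homotopy $h$. Since $\iota^1$ is invertible, $\delta^1$ has entries in $J$. Thus $\delta^2d^1_\cX=d^1_\cY\delta^1$ has entries in $\mathfrak pJ$. As $\delta^2$ is split injective, $J=\mathfrak pJ$, and so $J=0$.

Hence all classes of degree one lift from the residue field of $R_{\mathfrak p}$. By cup products and pullbacks, all classes of the three complexes lift. So all differentials vanish. After shrinking and inverting $\varpi$, the three perfect complexes are therefore direct sums of shifted finite free modules, $\iota$ is bijective on $H^1$, and $\delta$ is zero on $H^1$ and split injective on $H^2$.

Choose the $\theta_j$ to be a basis of $H^1(\cX,\cO)[1/\varpi]$, scaled so that $\delta\theta_j=0$. Morphisms of perfect complexes commute with localization. So the decompositions and splittings just obtained, and the identities between them, are defined over $R_0$ up to a fixed power of $\varpi$. Tensoring with $D_0/\varpi^k$ gives (a)--(d).
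\end{proof}

The same constant $c$ works after further shrinking. We put $n=3c+1$.

By (a), two trivializations of a line bundle at level $N$ which agree along $e$ agree at level $N-c$. Hence a line bundle on $\cX_{D_0}$ or $\cY_{D_0}$ which is trivial at all levels is trivial.

For $k\leq a$, the map $f\mapsto1+\varpi^af$ gives an exact sequence $0\to\cO_{\cX_k}\to\cO^\times_{\cX_{a+k}}\to\cO^\times_{\cX_a}\to0$. It induces maps
\[
\varepsilon_{a,k}\colon H^i(\cX_k,\cO)\to H^i(\cX_{a+k},\cO^\times),\qquad\partial_{a,k}\colon H^i(\cX_a,\cO^\times)\to H^{i+1}(\cX_k,\cO),
\]
and similarly for $\cY$ and $\cX'$. For $k\leq a-b$, restriction to a lower level gives
\begin{equation}\label{eq:shift}
\varepsilon_{a,k}(\beta)|_{a-b+k}=\varepsilon_{a-b,k}(\varpi^b\beta),\qquad\partial_{a-b,k}(u|_{a-b})=\varpi^b\partial_{a,k}(u).
\end{equation}

\begin{lemma}\label{l:lift}
Let $\cN$ be a line bundle on $\cY_{D_0}$ with $i_1^*\cN$ and $i_2^*\cN$ trivial. Let $N>6c$, and let $\cL_N$ be a line bundle on $\cX_N$ with $\Lambda(\cL_N)\cong\cN|_N$. Then there is a line bundle $\cL$ on $\cX_{D_0}$ with $\Lambda(\cL)\cong\cN$ which agrees with $\cL_N$ at level $N-c$.
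\end{lemma}
\begin{proof}
It suffices to construct $\cL_{N+1}$ on $\cX_{N+1}$ with $\Lambda(\cL_{N+1})\cong\cN|_{N+1}$ which agrees with $\cL_N$ at level $N-c$. We can then iterate and pass to the limit.

The class $\partial_{N,n}(\cL_N)$ is killed by $\delta$, because $\cN|_N$ lifts. By Lemma \ref{l:coh}(d) it is killed by $\varpi^c$. By \eqref{eq:shift}, $\cL_N|_{N-c}$ lifts to a line bundle $\cL'$ at level $N-c+n$. Write
\[
\Lambda(\cL')\otimes\cN^{-1}=\varepsilon_{N-c,n}(\beta),\qquad\beta\in H^1(\cY_n,\cO).
\]
The bundle $i_j^*\Lambda(\cL')$ is the pullback of $e^*\cL'^{-1}$. The latter is trivial, since it agrees with $e^*\cN$ modulo $\varpi$. Hence $i_j^*\beta=\partial_{N-c,n}(u_j)$ for a unit $u_j$ on $\cX'_{N-c}$. By (a), $u_j$ is constant at level $N-2c$, so $\varpi^ci_j^*\beta=0$ by \eqref{eq:shift}. By (c) we get $\varpi^{2c}\beta=0$. Since $n\leq N-3c$, formula \eqref{eq:shift} shows that $\Lambda(\cL')\otimes\cN^{-1}$ is trivial at level $N-3c+n=N+1$. Take $\cL_{N+1}=\cL'|_{N+1}$.
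\end{proof}

Apply the lemma to $D_0=R_0\langle y_1,\dots,y_g\rangle$, $\cN=\cO$ and $\cL_{2n}=\varepsilon_{n,n}(\sum y_j\theta_j)$. We obtain a line bundle $\cP(y)$ with $\Lambda(\cP(y))$ trivial. After tensoring with $\cP(0)^{-1}$, we may assume that $\cP(0)$ is trivial. The generic fiber of $\cP$ defines a map $\dB^g_S\to A^\vee$.

\begin{lemma}\label{l:ball}
\begin{enumerate}
\item A line bundle $\cL$ on $\cX_{D_0}$ which is trivial at level $b\geq n+c$ is isomorphic to $\cP(y)$ for some $y\in\varpi^{b-n-c}D_0^g$.
\item The map $\dB^g_S\to A^\vee$ is a monomorphism, and it makes $\dD=\varpi^c\dB^g_S$ an open subfunctor of $A^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a finite affine cover $(\cU_i)$ of $\cX$. We may assume that $e$ factors through $\cU_1$. Represent the $\theta_j$ by cocycles. Then $\cP(y)$ is given by a cocycle $\gamma(y)\equiv1+\varpi^n\sum y_j\theta_j$ modulo $\varpi^{2n-c}$. Consequently, for $y,h\in D_0^g$ and $a\geq0$,
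\begin{equation}\label{eq:derivative}
\gamma(y+\varpi^ah)/\gamma(y)\equiv1+\varpi^{n+a}\textstyle\sum h_j\theta_j\pmod{\varpi^{2n-c+a}}.
\end{equation}

(1) Suppose that $\cL\otimes\cP(y)^{-1}$ is trivial at level $b$. By \eqref{eq:shift} and Lemma \ref{l:coh}(b), its class at level $b+1$ is $\varepsilon_{b-c,c+1}(\sum h_j\theta_j)$ for some $h\in D_0^g$. By \eqref{eq:derivative}, replacing $y$ by $y+\varpi^{b-n-c}h$ makes it trivial at level $b+1$. Start with $y=0$ and pass to the limit.

(2) Suppose that $\cP(y)$ and $\cP(y+\varpi^ah)$ have isomorphic generic fibers. For injectivity it suffices to show $h\in\varpi D_0^g$. Write the cocycle \eqref{eq:derivative} as $u_i/u_l$ with units $u_i\in\cO(\cU_{i,D_0})[1/\varpi]$ and $e^*u_1=1$. Let $k\geq0$ be minimal such that all $\varpi^ku_i$ are integral. The functions $\varpi^k(u_i-1)$ glue at level $n+a$ and vanish along $e$. By (a) they are divisible by $\varpi^{n+a-c}$. This forces $k=0$ and $u_i=1+\varpi^{n+a-c}w_i$. Comparison with \eqref{eq:derivative} shows that $\varpi^c\sum h_j\theta_j$ is the coboundary of $(w_i)$ at level $n-c=2c+1$. By (b), $\varpi^{2c}h\in\varpi^{2c+1}D_0^g$, as required.

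Now let $L\in A^\vee(Z)$ and $z\in Z$ with $L_z\in\dD(z)$. By \eqref{eq:derivative}, $L_z$ extends to a line bundle on $\cX_z$ which is trivial at level $n+c$. By Proposition \ref{p:models}(3), applied to $(Z,z)$, the same holds for $L$ near $z$. By (1), $L$ comes from $\dB^g$ near $z$. By injectivity it comes from $\dD$ on a smaller neighborhood.
\end{proof}

\begin{lemma}\label{l:approxbundle}
Let $\dD'\subseteq A^\vee$ be an open subfunctor containing the zero section, and let $Q\in A^\vee(s)$. After shrinking, there is $L\in A^\vee(S)$ with $L_s-Q\in\dD'(s)$.
\end{lemma}
\begin{proof}
Carry out the constructions above with a model $\cX_s$ on which $Q$ extends to a line bundle $\cQ$. The generic fiber of $\Lambda(\cQ)$ is trivial. By Proposition \ref{p:models}(3), $\Lambda(\cQ)$ is the base change of a line bundle $\cN$ on $\cY$ with generic fiber $\cO$. The bundle $i_j^*\Lambda(\cQ)$ is a pullback from $\Spf K^+$, so it is generated by a unit on $A_s$, i.e., by an element of $K^\times$. This element can be chosen to come from $R$. By the same proposition, $i_j^*\cN$ is trivial after shrinking.

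Let $N>6c$. After shrinking, $\cQ|_N$ descends to a line bundle $\cL_N$ over $R_0/\varpi^N$ with $\Lambda(\cL_N)\cong\cN|_N$. Let $\cL$ be given by Lemma \ref{l:lift}. Its generic fiber $L$ lies in $A^\vee(S)$. By Lemma \ref{l:ball}(1), $\cL_s\otimes\cQ^{-1}\cong\cP(y)$ with $y\in\varpi^{N-n-2c}(K^+)^g$ if $N\geq n+2c$. For large $N$, this point lies in the preimage of $\dD'$.
\end{proof}

\begin{lemma}\label{l:closed}
For $L\in A^\vee(Z)$, the set $\{z\in Z\mid L_z=0\}$ is closed.
\end{lemma}
\begin{proof}
Suppose that $L_z\neq0$. The product of nonzero sections of $L_z$ and $L_z^{-1}$ would be a nonzero constant, because $A_z$ is smooth, proper and connected. So we may assume $H^0(A_z,L_z)=0$. By Proposition \ref{p:models}, $L$ extends near $z$ to a line bundle on a proper model. Its cohomology is a perfect complex. As in the proof of Corollary \ref{c:abeloid}, we get $H^0(A_t,L_t)=0$ for all $t$ near $z$.
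\end{proof}

\subsection{Representability}

\begin{theorem}\label{t:dual}
The sheaf $A^\vee$ is represented by an abeloid variety over $S$.
\end{theorem}
\begin{proof}
Let $\hat A$ be the dual of $A_s$ from Theorem \ref{t:field}(4), and let $\dD\subseteq A^\vee$ be the ball of Lemma \ref{l:ball}. Then $\dD_s$ is open in $\hat A$.

We first construct charts. Let $v\in\hat A$. By Lemma \ref{l:approx}(1) there are a chart $W$ over $S$ and an open immersion $\psi\colon W_s\to\hat A$ whose image contains $v$. We regard $v$ as a point of $W$ and $\psi$ as an element of $A^\vee(W_s)$. Apply Lemma \ref{l:approxbundle} to the base $(W,v)$. After replacing $W$ by a rational neighborhood of $v$, we get $\phi\in A^\vee(W)$ with $\phi_v-\psi_v\in\dD(v)$. Since $\dD$ is open, we may assume $\phi_s-\psi\in\dD(W_s)$. Approximate this difference by an element of $\dD(W)$ and subtract that element from $\phi$. This makes $\phi_s$ as close to $\psi$ in $\hat A(W_s)$ as we wish. By Remark \ref{r:perturb}, $\phi_s$ is then an open immersion with the same image as $\psi$. We thus obtain finitely many maps $\phi_i\colon W_i\to A^\vee$ from charts whose fibers form an open cover of $\hat A$.

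Next we compute the overlaps. The locus in $W_i\times W_l$ where $\phi_l(w')-\phi_i(w)$ vanishes is quasi-compact by Lemma \ref{l:closed}. Choose a quasi-compact open neighborhood $O_{il}$ of it on which this difference lies in $\dD$. The map
\[
\Phi_{il}\colon O_{il}\to W_i\times\dD,\qquad(w,w')\mapsto(w,\phi_l(w')-\phi_i(w)),
\]
is an open immersion on the fiber, where it is the restriction of an automorphism of $\hat A^2$. By Lemma \ref{l:approx}(4) it is an open immersion after shrinking. So the first projection identifies $W_i\times_{A^\vee}W_l=\Phi_{il}^{-1}(W_i\times0)$ with a quasi-compact open subspace of $W_i$. For $i=l$ this shows that $\phi_i$ is a monomorphism.

We claim that $W_i$ is an open subfunctor of $A^\vee$. The image of $\Phi_{ii}$ contains $W_i\times\dD'$ for a smaller ball $\dD'\subseteq\dD$. Hence $W_i$ is stable under translation by $\dD'$. Let $L\in A^\vee(Z)$ and $z\in Z$ with $L_z=\phi_i(w)$. By Lemma \ref{l:approx}(2) there is a point $w'$ of $W_i$ over a neighborhood of $z$ with $w'_z$ so close to $w$ that $L_z-\phi_i(w'_z)\in\dD'(z)$. Then $L-\phi_i(w')$ lies in $\dD'$ near $z$, so $L$ lies in $W_i$ near $z$. This proves the claim.

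The union $A'$ of the $W_i$ is therefore an open subfunctor of $A^\vee$, represented by a qcqs smooth space with fiber $\hat A$. After shrinking, it is a subgroup by Lemma \ref{l:limit}(1) and an abeloid variety by Corollary \ref{c:abeloid}. For every field point $\xi$ of $S$, the fiber $A'_\xi$ is open in the dual of $A_\xi$. It is also closed, being proper. The dual of $A_\xi$ is connected, so $A'(\xi)=A^\vee(\xi)$. An open subfunctor containing all field points is the whole functor, and hence $A'=A^\vee$.
\end{proof}

\end{document}
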